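\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Type}{Type}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\pr}{pr}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
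\newcommand{\cA}{\mathcal A}
\newcommand{\R}{\mathrm R}
\newcommand{\Q}{\mathrm Q}
\newcommand{\wX}{\widehat X}

\title{Rack Spaces Are James Constructions Away from the Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a rack of finite type $t$, not necessarily finite or connected. We prove that the rack space $BX$ is $\ZZ[1/t]$-homology equivalent to the James construction $\Omega\Sigma^2(\wX_+)$, where $\wX$ is obtained from the action of $\Inn(X)$ by a plus construction. This describes the homology and homotopy groups of $BX$ away from $t$ in every degree. Conversely, for $t\ge2$, every space occurs as $\wX$ up to $\ZZ[1/t]$-homology. The method also gives integral results. The stable quandle homology of the transposition quandles consists of elementary abelian $2$-groups whose ranks are the Fibonacci numbers, and the stable rack homology of the Dehn quandles of surfaces is the homology of $\Omega\Sigma^2(BO(2)_+)$. We also give formulas in all degrees for Coxeter and symplectic quandles.
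\end{abstract}

\section{Introduction}

Rack and quandle homology supply the cocycles behind many invariants of knots and knotted surfaces \cite{CJKS,FRS}, but they are known in all degrees for few families. In this paper we show that, once the type of a rack is inverted, its homology is determined by one space attached to the action of its inner automorphism group. We also determine which answers can occur.

A \emph{rack} is a nonempty set $X$ with an operation $\lhd$ for which each map $R_y\colon x\mapsto x\lhd y$ is an automorphism of $(X,\lhd)$. It is a \emph{quandle} if moreover $x\lhd x=x$. The maps $R_y$ generate the \emph{inner automorphism group} $\Inn(X)$. Its set of orbits is denoted by $\OO(X)$, and $X$ is \emph{connected} if there is one orbit. The \emph{type} $\Type(X)$ is the least $t>0$, if there is one, with $R_y^t=\mathrm{id}$ for all $y$. The rack space $BX$ of Fenn--Rourke--Sanderson \cite{FRS} is a cubical complex whose homology is the rack homology $H_*^\R(X)$. Its fundamental group is the associated group
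\[
 \As(X)=\langle e_x\ (x\in X)\mid e_y^{-1}e_xe_y=e_{x\lhd y}\rangle .
\]
We write $H_*^\Q(X)$ for the quandle homology of a quandle.

Etingof--Gra\~na \cite{EG} computed the homology of a finite rack after inverting $|\Inn(X)|$. Nosaka found that the type, which is usually much smaller, controls the relation with group homology. He used this to study $\pi_2(BX)$ and $H_3^\Q(X)$ for finite connected quandles \cite{NosakaHomotopical}. More recently he proved that $t$ annihilates the map $H_n^\R(X)\to H_n(\Inn(X))$ for every $n\ge1$, and computed $H_2(\As(X);\ZZ[1/t])$ \cite{NosakaType}.

The work closest to ours is \cite{NosakaLoop}. There the rack space of a connected quandle is realized as a homotopy fiber, and this model is split when the point stabilizer is acyclic over the coefficient ring. For a finite connected quandle, this covers the primes that do not divide the order of the stabilizer. Our main result needs no hypothesis on the stabilizers, the orbits or the cardinality.

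Let $\Type(X)=t<\infty$, and put $G=\Inn(X)$ and $\Lambda=\ZZ[1/t]$. As $G$ is generated by elements of order dividing $t$, we have $H_1(G;\Lambda)=0$. Hence there is a $\Lambda$-homology equivalence $BG\to BG^+$ with $BG^+$ simply connected and $\Lambda$-local. Let $X_{hG}$ be the Borel construction, that is, the disjoint union of the classifying spaces $BH_\lambda$ of the stabilizers of orbit representatives. Define
\begin{equation}
 \wX=\hofib\bigl(X_{hG}\longrightarrow BG^+\bigr).
 \label{eq:Xhat}
\end{equation}
This space has one component for each orbit. It depends only on the inclusions $H_\lambda\subset G$. For a nonempty CW complex $Z$, put $\JJ(Z)=\Omega\Sigma^2(Z_+)$, where $Z_+$ is $Z$ with a disjoint base point.

\begin{theorem}[Main theorem]
\label{thm:main}
Let $X$ be a rack with $\Type(X)=t<\infty$, and put $\Lambda=\ZZ[1/t]$.
\begin{enumerate}[label=(\arabic*)]
\item The composite $BX\to BG\to BG^+$ is null-homotopic, and there is a map $BX\to\JJ(\wX)$ inducing an isomorphism on homology with coefficients in $\Lambda$. In particular,
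\[
 H_n^\R(X;\Lambda)\cong\bigoplus_{k=0}^nH_{n-k}(\wX^k;\Lambda)\qquad(n\ge0).
\]
\item For every $n\ge2$,
\[
 \pi_n(BX)\otimes\Lambda\cong\pi_{n+1}(BG^+)\oplus\bigl(\pi_{n+1}(\Sigma^2(\wX_+))\otimes\Lambda\bigr).
\]
\item Conversely, let $t\ge2$ and let $Z$ be a nonempty CW complex. There are a quandle $X$ of type $t$ and a $\Lambda$-homology equivalence $\wX\to Z$.
\end{enumerate}
\end{theorem}

Thus, for $t\ge2$, the rack spaces of type $t$ are exactly the spaces $\JJ(Z)$ up to $\Lambda$-homology equivalence. For example, fix a field whose characteristic does not divide $t$. A sequence of integers $b_n$ is the sequence of Betti numbers of a rack of type $t$ if and only if
\[
 \sum_{n\ge0}b_nx^n=\frac1{1-x\,z(x)}
\]
for a power series $z(x)$ with nonnegative integer coefficients and $z(0)\ge1$. In that case the rack cohomology ring is the shuffle algebra on the shifted cohomology of $\wX$. When $X$ is a quandle and each $H_i(\wX;\Lambda)$ is finitely generated, we also obtain
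\[
 H_*^\Q(X;\Lambda)\cong H_*(S^1\times\Omega\Sigma^2\wX;\Lambda).
\]

The proof rests on a recognition principle for James constructions. Let $\cS\to BX$ be the covering associated with the action of $X$ on itself. Attaching $\cS\times D^2$ to $BX$ produces a contractible space. A comparison with the path fibration of $\Sigma^2(Z_+)$ then shows that $BX$ has the homology of $\JJ(Z)$ whenever $\cS$ has the homology of $BX\times Z$. The type enters because the attaching circles become circles in $B\ZZ/t$, which is $\Lambda$-acyclic.

The recognition principle also applies at primes dividing the type, and to racks of infinite type, whenever homological stability is available. Let $F_1=F_2=1,F_3=2,\ldots$ be the Fibonacci numbers.

\begin{theorem}
\label{thm:stable}
The following statements hold with integer coefficients.
\begin{enumerate}[label=(\arabic*)]
\item Let $T_N$ be the conjugation quandle of transpositions in $S_N$. Then
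\[
 H_n^\Q(T_N)\cong(\ZZ/2)^{F_{n-1}}\qquad(2\le n\le N/2-1).
\]
\item Let $D_g$ be the Dehn quandle of nonseparating curves on a closed oriented surface of genus $g\ge2$. For $n\le(2g-1)/3$,
\[
 H_n^\R(D_g)\cong H_n\bigl(\JJ(BO(2))\bigr),\qquad
 H_n^\Q(D_g)\cong H_n\bigl(S^1\times\Omega\Sigma^2BO(2)\bigr).
\]
\end{enumerate}
\end{theorem}

Part~(1) is a counterpart of the delayed Fibonacci formula for dihedral quandles of odd prime order \cite{Clauwens,NosakaPrime}. We prove it together with a stable formula for every conjugacy class of the symmetric groups; the asymptotic behavior of these quandles was studied by Ramos \cite{Ramos}. We also compute the rational homology of all Coxeter quandles (Theorem~\ref{thm:coxeter}), and the homology of symplectic quandles over finite fields away from the characteristic (Theorem~\ref{thm:symp}).

We do not obtain a general description at the primes dividing the type. Remark~\ref{rem:sharp} shows that the description in Theorem~\ref{thm:main} can fail at each of them.

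Section~2 collects facts on coverings of the rack space and on the plus construction. Section~3 establishes the recognition principle, and Section~4 proves the main theorem. Section~5 gives consequences for the classifying map and for finite racks. Section~6 treats Coxeter quandles and proves Theorem~\ref{thm:stable}. Section~7 is devoted to symplectic quandles.

\section{Coverings of the rack space and the plus construction}

This section is preparatory. Subsection~\ref{subsec:equivalences} fixes our terminology for homology equivalences. Subsection~\ref{subsec:coverings} recalls Clauwens's covering monoid and derives a base change lemma from it. Subsection~\ref{subsec:plus} records what we need about $BG^+$.

\subsection{Homology equivalences and the James construction}
\label{subsec:equivalences}

Let $\Lambda$ be a subring of $\QQ$, and let $0\le r\le\infty$. We call a map an \emph{$r$-equivalence} if its relative homology with coefficients in $\Lambda$ vanishes in degrees at most $r$. Equivalently, it is bijective on $H_i(-;\Lambda)$ for $i<r$ and surjective for $i=r$. An $\infty$-equivalence is called a \emph{$\Lambda$-equivalence}. Composites of $r$-equivalences are $r$-equivalences. By the Serre spectral sequence, so is a map of fibrations over a common base that is an $r$-equivalence on each fiber.

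For a connected pointed CW complex $Y$, James's theorem \cite{James} gives $H_*(\Omega\Sigma Y;\Lambda)\cong\bigoplus_{k\ge0}\widetilde H_*(Y^{\wedge k};\Lambda)$. Taking $Y=\Sigma(Z_+)$, we obtain
\begin{equation}
 H_n(\JJ(Z);\Lambda)\cong\bigoplus_{k=0}^nH_{n-k}(Z^k;\Lambda).
 \label{eq:james}
\end{equation}

\subsection{Augmentations and the covering monoid}
\label{subsec:coverings}

An \emph{augmentation} of a rack $X$ consists of a group $G$, a right action of $G$ on $X$, and a map $\eta\colon X\to G$ with
\[
 \eta(x\cdot g)=g^{-1}\eta(x)g,\qquad x\lhd y=x\cdot\eta(y).
\]
We always require that $\eta(X)$ generate $G$. Examples are $\Inn(X)$ and $\As(X)$. For each $\lambda\in\OO(X)$, choose $x_\lambda$ in that orbit and let $H_\lambda\subset G$ be its stabilizer. By the first identity, $\eta(x_\lambda)$ commutes with $H_\lambda$.

For a right $G$-set $S$, let $B(S;X)$ be the cubical complex with $n$-cubes $S\times X^n$ and faces
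\[
\begin{aligned}
 d_i^0(s;x_1,\ldots,x_n)&=(s;x_1,\ldots,x_{i-1},x_{i+1},\ldots,x_n),\\
 d_i^1(s;x_1,\ldots,x_n)&=(s\cdot\eta(x_i);x_1\lhd x_i,\ldots,x_{i-1}\lhd x_i,x_{i+1},\ldots,x_n).
\end{aligned}
\]
The rack space is $BX=B(*;X)$, and $B(S;X)\to BX$ is a covering. Let $\gamma\colon BX\to BG$ be induced by $e_x\mapsto\eta(x)$. We use two coverings,
\[
 \cM=B(G;X),\qquad \cS=B(X;X).
\]
The first is the homotopy fiber of $\gamma$. The second is called the \emph{shadow space}. Its projection $\pr\colon\cS\to BX$ is the pullback along $\gamma$ of the covering $X_{hG}\to BG$.

Clauwens \cite[\S2.5]{Clauwens} showed that $\cM$ is a connected topological monoid containing $G$, and that the deck transformations are left translations. In particular, $G$ acts trivially on the homology of $\cM$. Below, all fiber products are homotopy fiber products.

\begin{lemma}[Base change]
\label{lem:base-change}
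If $A\to A'$ is an $r$-equivalence of spaces over $BG$, then
\[
 BX\times_{BG}A\longrightarrow BX\times_{BG}A'
\]
is an $r$-equivalence.
\end{lemma}

\begin{proof}
These spaces fiber over $A$ and $A'$ with fiber $\cM$, and the local systems $H_j(\cM;\Lambda)$ are trivial. The relative Serre spectral sequence has
$E^2_{ij}=H_i(A',A;H_j(\cM;\Lambda))$. This vanishes for $i\le r$ by the universal coefficient theorem.
\end{proof}

\subsection{The plus construction}
\label{subsec:plus}

\begin{lemma}
\label{lem:plus}
Let $G$ be a group with $H_1(G;\Lambda)=0$. There is a $\Lambda$-equivalence $BG\to BG^+$ such that $BG^+$ is simply connected and its homotopy groups are $\Lambda$-modules. It has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item Every $\Lambda$-equivalence $A\to A'$ of CW complexes induces a bijection $[A',BG^+]\to[A,BG^+]$.
\item The homotopy fiber $\cA$ of $BG\to BG^+$ is $\Lambda$-acyclic.
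\end{enumerate}
\end{lemma}

\begin{proof}
Attach $2$-cells to $BG$ to obtain a simply connected complex $Y$. Since $H_1(G;\Lambda)=0$, the group $\pi_2(Y)\otimes\Lambda=H_2(Y;\Lambda)$ maps onto the free $\Lambda$-module $H_2(Y,BG;\Lambda)$. Choose elements of $\pi_2(Y)$ that map to a basis, attach $3$-cells along them, and localize. This gives $BG^+$. Property~(1) follows from obstruction theory.

For~(2), use the spectral sequence
\[
 H_i\bigl(BG^+;\widetilde H_j(\cA;\Lambda)\bigr)\Longrightarrow H_{i+j+1}(BG^+,BG;\Lambda)=0 .
\]
If $j$ were least with $\widetilde H_j(\cA;\Lambda)\ne0$, the term in bidegree $(0,j)$ would survive.
\end{proof}

\section{A recognition principle via the shadow space}

We now give a criterion for $BX$ to have the homology of a James construction. Subsection~\ref{subsec:filling} embeds $BX$ in a contractible space, and Subsection~\ref{subsec:recognition} compares that space with a path space. Subsection~\ref{subsec:quandle} passes from rack homology to quandle homology. In this section $X$ is an arbitrary rack.

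\subsection{Filling in the rack space}
\label{subsec:filling}

Consider the point of $\cS$ with coordinates $(s_1,\ldots,s_n)$ in the cube $(x;x_1,\ldots,x_n)$. Given $s\in[0,1]$, send it to the point of $BX$ with coordinates $(s,s_1,\ldots,s_n)$ in the cube $(x,x_1,\ldots,x_n)$. The $i$th faces of the former cube correspond to the $(i+1)$st faces of the latter, so this is a well-defined map on $\cS\times[0,1]$. Since $d_1^0=d_1^1$ in $BX$, it equals $\pr$ for both $s=0$ and $s=1$. We therefore obtain a map
\[
 a\colon\cS\times S^1\longrightarrow BX
\]
which restricts to $\pr$ at the base point of $S^1$. Put
\[
 W=BX\cup_a(\cS\times D^2).
\]

\begin{lemma}
\label{lem:contractible}
The space $W$ is contractible.
\end{lemma}

\begin{proof}
The map $a$ is cellular, so $W$ is a CW complex. Its cells outside $BX$ are the products of a cube $(x;x_1,\ldots,x_n)$ with the open disk. The part of the boundary of such a cell that lies in $BX$ is $\pm(x,x_1,\ldots,x_n)$. Hence the connecting homomorphism $H_{n+2}(W,BX)\to\widetilde H_{n+1}(BX)$ is induced by an isomorphism of cellular chain complexes, and $W$ is acyclic. The cells with $n=0$ kill the generators $e_x$ of $\pi_1(BX)$, so $W$ is simply connected.
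\end{proof}

The algebraic content of this lemma is the familiar degree shift between shadow homology and rack homology \cite[\S2.3]{Clauwens}. The space $W$ is the analogue, for $BX$, of the pushout that Nosaka forms from $BG$ in \cite[\S2]{NosakaLoop}. A pushout of that kind also appears in work of Ellenberg--Venkatesh--Westerland on Hurwitz spaces \cite{EVW}.

\subsection{Comparison with a path fibration}
\label{subsec:recognition}

The next argument is modeled on the classical computation of the homology of the loop space of a suspension.

\begin{proposition}[Recognition principle]
\label{prop:recognition}
Let $\varphi\colon\cS\to Z$ be a map to a CW complex such that
\[
 (\varphi,\pr)\colon\cS\longrightarrow Z\times BX
\]
is an $r$-equivalence. Then there is an $(r+1)$-equivalence $\Phi\colon BX\to\JJ(Z)$.
\end{proposition}

\begin{proof}
Write $\JJ=\JJ(Z)$. Let $\chi\colon Z\times D^2\to\Sigma^2(Z_+)$ be the map collapsing $Z\times S^1$. Let $P\to\Sigma^2(Z_+)$ be the path fibration, with fiber $\JJ$ over the base point. Define $f\colon W\to\Sigma^2(Z_+)$ by collapsing $BX$ and by $f(w,y)=\chi(\varphi(w),y)$ on $\cS\times D^2$. By Lemma~\ref{lem:contractible}, $f$ lifts to a map of pairs
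\[
 \widetilde f\colon(W,BX)\longrightarrow(P,\JJ).
\]
Let $\Phi$ be its restriction to $BX$.

We compute $\widetilde f$ on relative homology. A point of $\chi^*P$ is a pair $(z,y)\in Z\times D^2$ together with a path ending at $\chi(z,y)$. Extend this path by moving $y$ along the straight segment to the base point of $S^1$. The result is a loop, and this construction defines a fiber homotopy equivalence
\[
 \chi^*P\longrightarrow Z\times D^2\times\JJ .
\]
Over the base point of $S^1$, it is homotopic to the identity of $Z\times\JJ$. By excision, we obtain isomorphisms
\[
\begin{aligned}
 \widetilde H_n(BX)&\cong H_{n+1}(W,BX)\cong H_{n-1}(\cS),\\
 \widetilde H_n(\JJ)&\cong H_{n+1}(P,\JJ)\cong H_{n-1}(Z\times\JJ),
\end{aligned}
\]
all with coefficients in $\Lambda$.

In these coordinates, the restriction of $\widetilde f$ to $\cS\times D^2$ has the form $(w,y)\mapsto(\varphi(w),y,g(w,y))$ for some $g\colon\cS\times D^2\to\JJ$. At the base point of $S^1$, the map $g$ is homotopic to $\Phi\circ\pr$. Since $D^2$ is contractible, $g$ is homotopic to $(w,y)\mapsto\Phi(\pr(w))$. Hence $\Phi_*$ in degree $n\ge1$ is identified with the map induced in degree $n-1$ by
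\begin{equation}
 \cS\xrightarrow{\ (\varphi,\pr)\ }Z\times BX\xrightarrow{\ \mathrm{id}\times\Phi\ }Z\times\JJ .
 \label{eq:recursion}
\end{equation}

Both $BX$ and $\JJ$ are connected, so $\Phi$ is an isomorphism on $H_0$. Suppose that $\Phi$ is a $k$-equivalence for some finite $k\le r$. Then both maps in~\eqref{eq:recursion} are $k$-equivalences, so $\Phi$ is a $(k+1)$-equivalence. Induction on $k$ completes the proof.
\end{proof}

\subsection{From rack homology to quandle homology}
\label{subsec:quandle}

Let $X$ be a quandle. Litherland--Nelson \cite{LN} showed that the quandle complex $C^\Q$ is a direct summand of the rack complex $C^\R$, and Przytycki--Putyra \cite{PP} identified the complement. In our grading, their results give an isomorphism of complexes
\begin{equation}
 C^\R\cong C^\Q\oplus\bigl(C^\R\otimes C^\Q_{>0}\bigr)[1],
 \label{eq:PP}
\end{equation}
where $[1]$ raises degrees by one.

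To solve~\eqref{eq:PP} for $C^\Q$, let $\mathcal K$ be the free abelian group on the isomorphism classes of indecomposable finitely generated $\Lambda$-modules. Every finitely generated $\Lambda$-module $A$ has a class $[A]\in\mathcal K$, and this class determines $A$. The rule
\[
 [A][A']=[A\otimes A']+x\,[\Tor(A,A')]
\]
makes $\mathcal K[[x]]$ a commutative ring. To a space or a free complex $C$ with finitely generated homology groups, assign $[C]=\sum_n[H_n(C;\Lambda)]x^n$. By the K\"unneth formula, this assignment is multiplicative.

\begin{proposition}
\label{prop:quandle}
Let $X$ be a quandle, and let $BX\to\JJ(Z)$ be an $(r+1)$-equivalence. Suppose that each $H_i(Z;\Lambda)$ is finitely generated, and choose a base point of $Z$. Then
\[
 H_n^\Q(X;\Lambda)\cong H_n(S^1\times\Omega\Sigma^2Z;\Lambda)\qquad(n\le r).
\]
Suppose in addition that $Z$ is connected and $H_i(Z;\Lambda)\cong(\Lambda/m)^{w_i}$ for $i\ge1$, where $m\ge2$ is fixed. Put $w(x)=\sum_{i\ge1}w_ix^i$. Then $H_n^\Q(X;\Lambda)\cong(\Lambda/m)^{b_n}$ for $2\le n\le r$, where
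\begin{equation}
 \sum_{n\ge2}b_nx^n=\frac{x(1+x)\,w(x)}{1-x(1+x)\,w(x)} .
 \label{eq:multiplicities}
\end{equation}
\end{proposition}

\begin{proof}
In degrees at most $r$, the rack homology is finitely generated by~\eqref{eq:james}, and hence so is the quandle homology. We work modulo $x^{r+1}$. Equations~\eqref{eq:james} and~\eqref{eq:PP} give
\[
 [C^\R]=\frac1{1-x[Z]},\qquad [C^\R]=[C^\Q]+x[C^\R]\bigl([C^\Q]-1\bigr).
\]
Solving, we find
\begin{equation}
 [C^\Q]=\frac{1+x}{1-x([Z]-1)} .
 \label{eq:quandle-series}
\end{equation}
By James's theorem, this is the class of $S^1\times\Omega\Sigma^2Z$. For the last assertion, substitute $[Z]=1+w(x)\mu$ with $\mu=[\Lambda/m]$, and use $\mu^2=(1+x)\mu$.
\end{proof}

\section{Proof of the main theorem}

We first prove the null-homotopy, then the homology and homotopy statements, and finally the converse. Put $\Lambda=\ZZ[1/t]$. For parts~(1) and~(2), the proof applies to any augmentation $(G,\eta)$ satisfying
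\begin{equation}
 \eta(x)^t=1\qquad(x\in X),
 \label{eq:type-condition}
\end{equation}
and in particular to $G=\Inn(X)$. Condition~\eqref{eq:type-condition} implies that $H_1(G;\Lambda)=0$, so $BG^+$ and $\wX$ are defined. Let $\gamma^+\colon BX\to BG^+$ be the composite of $\gamma$ with the plus construction.

\begin{proposition}
\label{prop:null}
Under condition~\eqref{eq:type-condition}, the map $\gamma^+$ is null-homotopic.
\end{proposition}

\begin{proof}
Since $\eta(x_\lambda)$ commutes with $H_\lambda$ and has order dividing $t$, there are homomorphisms
\[
 H_\lambda\times\ZZ/t\longrightarrow G,\qquad(h,k)\longmapsto h\,\eta(x_\lambda)^k .
\]
Together they induce a map $\nu\colon X_{hG}\times B\ZZ/t\to BG$. We claim that $\gamma\circ a$ is homotopic to the composite
\begin{equation}
 \cS\times S^1\longrightarrow X_{hG}\times B\ZZ/t\xrightarrow{\ \nu\ }BG,
 \label{eq:factorization}
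\end{equation}
where $S^1\to B\ZZ/t$ represents the generator. As $BG$ is aspherical, it suffices to compare the two maps on fundamental groups. Base the component of $\cS$ indexed by $\lambda$ at the vertex $x_\lambda$. On $\pi_1(\cS)$, both maps agree with $\gamma\circ\pr$. Both send the generator of $\pi_1(S^1)$ to $\eta(x_\lambda)$, because $a$ takes this circle to the edge $x_\lambda$ of $BX$. This proves the claim.

The inclusion $X_{hG}\to X_{hG}\times B\ZZ/t$ is a $\Lambda$-equivalence. By Lemma~\ref{lem:plus}(1), the composite of $\nu$ with $BG\to BG^+$ therefore factors, up to homotopy, through the projection to $X_{hG}$. It follows from~\eqref{eq:factorization} that $\gamma^+\circ a$ factors, up to homotopy, through the projection $\cS\times S^1\to\cS$. Hence $\gamma^+\circ a$ extends over $\cS\times D^2$. This means that $\gamma^+$ extends over $W$, which is contractible by Lemma~\ref{lem:contractible}.
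\end{proof}

\begin{lemma}
\label{lem:fibers}
The natural map $\cM=\hofib(\gamma)\to\hofib(\gamma^+)$ is a $\Lambda$-equivalence.
\end{lemma}

\begin{proof}
We have $\hofib(\gamma^+)\simeq BX\times_{BG}\cA$. The map in question is the base change of the inclusion of a point into $\cA$. This inclusion is a $\Lambda$-equivalence by Lemma~\ref{lem:plus}(2), so Lemma~\ref{lem:base-change} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The first assertion is Proposition~\ref{prop:null}. Consider the natural map
\begin{equation}
 \cS\simeq BX\times_{BG}X_{hG}\longrightarrow BX\times_{BG^+}X_{hG}.
 \label{eq:shadow-comparison}
\end{equation}
It is a map over $X_{hG}$, and on homotopy fibers it is the map of Lemma~\ref{lem:fibers}. Hence it is a $\Lambda$-equivalence.

It is also a map over $BX$. A null-homotopy of $\gamma^+$ identifies the target of~\eqref{eq:shadow-comparison}, as a space over $BX$, with $\wX\times BX$. We thus obtain a $\Lambda$-equivalence $(\varphi,\pr)\colon\cS\to\wX\times BX$. Proposition~\ref{prop:recognition} with $r=\infty$ gives a $\Lambda$-equivalence $\Phi\colon BX\to\JJ(\wX)$. The formula for the homology groups is~\eqref{eq:james}.
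\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Since $\gamma^+$ is null-homotopic, $\hofib(\gamma^+)\simeq BX\times\Omega BG^+$. Lemma~\ref{lem:fibers} and part~(1) give $\Lambda$-equivalences
\[
 \cM\longrightarrow BX\times\Omega BG^+\xrightarrow{\ \Phi\times\mathrm{id}\ }\JJ(\wX)\times\Omega BG^+ .
\]
The first and last spaces are connected $H$-spaces. Hence the composite induces an isomorphism on $\pi_*(-)\otimes\Lambda$. Finally, $\pi_n(\cM)=\pi_n(BX)$ for $n\ge2$, because $\cM$ is a covering of $BX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
For each component $Z_\lambda$ of $Z$, the Kan--Thurston theorem \cite{KT} provides a group $K_\lambda$ and a homology equivalence $BK_\lambda\to Z_\lambda$. Put $H_\lambda=K_\lambda\times\ZZ/t$, and let $z_\lambda$ generate the second factor. Embed all the groups $H_\lambda$ in one algebraically closed group $G$. Such a group is nonabelian and simple \cite{Neumann}, and it is acyclic \cite{BDH}. Define
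\[
 X=\coprod_\lambda H_\lambda\backslash G,\qquad
 \eta(H_\lambda g)=g^{-1}z_\lambda g,\qquad x\lhd y=x\cdot\eta(y).
\]
Since $z_\lambda$ lies in the center of $H_\lambda$, the map $\eta$ is well defined and $X$ is a quandle.

As $t\ge2$ and $G$ is simple, $\eta(X)$ generates $G$. Each $H_\lambda$ has nontrivial center, so it is a proper subgroup, and $G$ acts faithfully on $X$. Therefore $\Inn(X)=G$ and $\Type(X)=t$. Since $G$ is acyclic, $BG^+$ is contractible. Thus $\wX\simeq\coprod_\lambda BK_\lambda\times B\ZZ/t$, which maps to $Z$ by a $\Lambda$-equivalence.
\end{proof}

If all the stabilizers are $\Lambda$-acyclic, then each component of $\wX$ has the $\Lambda$-homology of $\Omega BG^+$. For a finite connected quandle, this is the case treated in \cite[\S3]{NosakaLoop}. If $G$ is $\Lambda$-acyclic as well, then $\wX$ has the $\Lambda$-homology of the set $\OO(X)$, and we recover the formula of Etingof--Gra\~na \cite{EG}.

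\section{Further consequences of the main theorem}

Subsection~\ref{subsec:classifying} describes the classifying map of the associated group away from the type. Subsection~\ref{subsec:finite} bounds the torsion for finite racks and shows that the type has to be inverted. Throughout, $\Type(X)=t<\infty$ and $\Lambda=\ZZ[1/t]$.

\subsection{The classifying map after inverting the type}
\label{subsec:classifying}

Let $A_X=\ZZ[\OO(X)]$ be the abelianization of $\As(X)$. The element $e_x^t$ is central and depends only on the orbit of $x$ \cite[Lemma~3.3]{NosakaType}. Let $G_t$ be the quotient of $\As(X)$ by these elements. It is an augmentation satisfying~\eqref{eq:type-condition}.

\begin{corollary}
The natural map
\[
 K(\As(X),1)\longrightarrow K(A_X,1)\times BG_t^+
\]
is a $\Lambda$-equivalence, and the composite of the classifying map $c\colon BX\to K(\As(X),1)$ with the second component is null-homotopic. In particular,
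\[
 H_*(\As(X);\Lambda)\cong\textstyle\bigwedge^*A_X\otimes H_*(G_t;\Lambda),
\]
and $c_*$ takes values in $\bigwedge^*A_X\otimes H_0(G_t;\Lambda)$.
\end{corollary}

\begin{proof}
The kernel of $\As(X)\to G_t$ maps isomorphically onto $tA_X$. Hence $K(\As(X),1)\to K(A_X,1)\times BG_t$ is a map over $BG_t$ which is $K(tA_X,1)\to K(A_X,1)$ on fibers. The latter map is a $\Lambda$-equivalence. The null-homotopy is Proposition~\ref{prop:null}.
\end{proof}

The component of $c_*$ in $\bigwedge^*A_X$ is computed in \cite[Proposition~5.1]{NosakaType}. Thus $c_*$ is known away from the type, in all degrees and for every rack of finite type.

\subsection{Finite racks}
\label{subsec:finite}

Saki--Faghihi \cite{SF} proved that $|\Inn(X)|$ annihilates the torsion in the rack homology of a finite connected quandle. Away from the type, the same bound holds for every finite rack. We use a transfer argument similar to theirs, applied to $\wX$.

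\begin{corollary}
If $X$ is finite, then $|\Inn(X)|$ annihilates the torsion in $H_*^\R(X;\Lambda)$.
\end{corollary}

\begin{proof}
Put $G=\Inn(X)$. The component $\wX_\lambda$ is the covering of $\cA$ with fiber $H_\lambda\backslash G$. The regular $G$-covering of $\cA$ is equivalent to $\Omega BG^+$. Its deck transformations act trivially on homology, because $\cA\to BG$ is pulled back from the path fibration of the simply connected space $BG^+$.

Let $\alpha\in H_i(\wX_\lambda;\Lambda)$ with $i>0$. By transfer, $|H_\lambda|\alpha$ is the image of a class $\beta\in H_i(\Omega BG^+;\Lambda)$. Push $\beta$ down to $\cA$ and transfer it to $\wX_\lambda$. As the deck transformations fix $\beta$, the result is $[G:H_\lambda]\,|H_\lambda|\alpha=|G|\alpha$. It vanishes because $\cA$ is $\Lambda$-acyclic. Now apply Theorem~\ref{thm:main}(1) and the K\"unneth formula.
\end{proof}

\begin{remark}
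\label{rem:sharp}
{\rm Let $X$ be the disjoint union of two copies of $\ZZ/t$. Put $x\lhd y=x$ if $x$ and $y$ lie in the same copy, and $x\lhd y=x+1$ otherwise. This is a quandle of type $t$ with two orbits. The boundary of $(x,y)$ is $\pm((x\lhd y)-(x))$. Hence, in an integral $2$-cycle, the total coefficient of the pairs with $x$ in a given copy and $y$ in the other is divisible by $t$. For a prime $p$ dividing $t$, it follows that the two orbit classes in $H^1(BX;\FF_p)$ have zero cup product. In a connected $H$-space, two independent classes of degree one have nonzero product, as one sees by multiplying two loops. Thus $BX$ does not have the mod $p$ cohomology ring of any space $\JJ(Z)$.}
\end{remark}

\section{Coxeter quandles, symmetric groups and Dehn quandles}

In this section we apply the recognition principle without using the type. Subsection~\ref{subsec:criterion} states the criterion, and the remaining subsections verify it for three families.

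\subsection{A criterion in terms of stabilizers}
\label{subsec:criterion}

\begin{proposition}
\label{prop:criterion}
Let $(G,\eta)$ be an augmentation of a rack $X$, and let $\Lambda$ be a subring of $\QQ$. Let $\psi\colon X_{hG}\to Z$ be a map such that each homotopy fiber of $\psi$ maps to $BG$ by an $r$-equivalence. Then there is an $(r+1)$-equivalence $BX\to\JJ(Z)$. In particular,
\[
 H_n^\R(X;\Lambda)\cong\bigoplus_{k=0}^nH_{n-k}(Z^k;\Lambda)\qquad(n\le r).
\]
\end{proposition}

\begin{proof}
The map $X_{hG}\to Z\times BG$ is a map over $Z$ and an $r$-equivalence on homotopy fibers. Hence it is an $r$-equivalence. It is also a map over $BG$, and its base change along $\gamma$ has the form $(\varphi,\pr)\colon\cS\to Z\times BX$. Apply Lemma~\ref{lem:base-change} and Proposition~\ref{prop:recognition}.
\end{proof}

\subsection{Coxeter quandles}

Let $(W_0,S)$ be a Coxeter system with $S$ finite and nonempty. Its \emph{Coxeter quandle} $X$ is the set of reflections under conjugation. Let $\Delta$ be the graph with vertex set $S$ in which distinct $s,s'$ are joined when $ss'$ has finite odd order. Write $\beta_0,\beta_1$ for the Betti numbers of $\Delta$. Let $\Lambda$ be obtained from $\ZZ$ by inverting the orders of the finite standard parabolic subgroups.

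\begin{theorem}
\label{thm:coxeter}
There is a $\Lambda$-equivalence $BX\to\JJ(\Delta)$. The modules $H_n^\R(X;\Lambda)$ and $H_n^\Q(X;\Lambda)$ are free, and the generating functions of their ranks are, respectively,
\[
 \frac1{1-\beta_0x-\beta_1x^2}\qquad\text{and}\qquad\frac{1+x}{1-(\beta_0-1)x-\beta_1x^2}.
\]
\end{theorem}

\begin{proof}
Use the augmentation $X\subset W_0$. The orbits correspond to the components of $\Delta$. By Brink's theorem \cite{Brink}, the centralizer of $s\in S$ is a semidirect product $W_s\rtimes\pi_1(\Delta,s)$, where $W_s$ is generated by reflections and is itself a Coxeter group. We obtain a map $\psi\colon X_{hW_0}\to\Delta$ with homotopy fibers $BW_s$.

A Coxeter group acts on its contractible Davis complex with finite stabilizers and contractible quotient. Moreover, every finite subgroup of $W_0$ is conjugate into a finite standard parabolic subgroup \cite{Davis}. Hence $W_0$ and the groups $W_s$ are $\Lambda$-acyclic. Apply Proposition~\ref{prop:criterion} with $r=\infty$, and then~\eqref{eq:quandle-series}.
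\end{proof}

\subsection{Conjugacy classes of the symmetric groups}

Let $w\in S_k$ have no fixed points, where $k\ge2$, and let $C$ be its centralizer in $S_k$. For $N\ge k$, let $X_N$ be the conjugacy class of $w$ in $S_N$. We take $\Lambda=\ZZ$.

\begin{theorem}
\label{thm:symmetric}
For each $n$ and all sufficiently large $N$,
\[
 H_n^\R(X_N)\cong H_n(\JJ(BC)),\qquad H_n^\Q(X_N)\cong H_n(S^1\times\Omega\Sigma^2BC).
\]
If $w$ is odd, these isomorphisms hold for $N\ge2n+k$.
\end{theorem}

\begin{proof}
If $w$ is odd, use $G=S_N$. The stabilizer is $C\times S_{N-k}$, and we let $\psi$ be induced by the projection to $C$. Its homotopy fiber is $BS_{N-k}$. By Nakaoka's theorem \cite{Nakaoka}, $H_i(S_m)\to H_i(S_{m+1})$ is an isomorphism for $m\ge2i$. So Proposition~\ref{prop:criterion} applies with $r=\lfloor(N-k)/2\rfloor$.

If $w$ is even, take $N\ge\max(5,k+2)$ and use $G=A_N$. This group acts transitively on $X_N$ and is generated by it. The stabilizer $(C\times S_{N-k})\cap A_N$ maps onto $C$ with kernel $A_{N-k}$. The homology of the alternating groups stabilizes in each degree \cite{Hausmann}, so Proposition~\ref{prop:criterion} applies with $r$ tending to infinity with $N$.

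In both cases, the statement on quandle homology follows from Proposition~\ref{prop:quandle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}(1)]
For a transposition, $k=2$ and $C=\ZZ/2$. The reduced homology of $BC$ is $\ZZ/2$ in each odd degree and zero otherwise. Substituting $w(x)=x/(1-x^2)$ into~\eqref{eq:multiplicities} gives
\[
 \sum_{n\ge2}b_nx^n=\frac{x^2}{1-x-x^2}=\sum_{n\ge2}F_{n-1}x^n. \qedhere
\]
\end{proof}

\subsection{Dehn quandles}

Let $\Sigma_g$ be a closed oriented surface of genus $g\ge2$, with mapping class group $\Gamma_g$. The quandle $D_g$ consists of the isotopy classes of unoriented nonseparating simple closed curves, and $x\lhd y$ is the image of $x$ under the Dehn twist along $y$ \cite{Yetter}. These twists generate $\Gamma_g$, so they define an augmentation. The action is transitive. Write $\Gamma_{g,b}$ for the mapping class group of a surface of genus $g$ with $b$ boundary components, fixed pointwise.

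\begin{lemma}
\label{lem:curve}
Let $H\subset\Gamma_g$ be the stabilizer of the class of a nonseparating curve $c$. There is a homotopy fiber sequence
\[
 B\Gamma_{g-1,2}\longrightarrow BH\longrightarrow BO(2)
\]
in which the composite $B\Gamma_{g-1,2}\to B\Gamma_g$ is induced by gluing in an annulus.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the group of orientation-preserving diffeomorphisms of $\Sigma_g$ that map $c$ to itself. Restriction to $c$ is a surjective fibration $\mathcal D\to\Diff(c)\simeq O(2)$. Its kernel is homotopy equivalent to the group of diffeomorphisms that fix an annular neighborhood of $c$ pointwise. This group has contractible components \cite{ES}, and its group of components is $\Gamma_{g-1,2}$.

The connecting map $\pi_1(O(2))\to\Gamma_{g-1,2}$ sends a generator to the product of one boundary twist and the inverse of the other. This element has infinite order and generates the kernel of $\Gamma_{g-1,2}\to\Gamma_g$ \cite[Theorem~3.18]{FM}. Hence $\mathcal D$ has contractible components, and $\pi_0(\mathcal D)\to H$ is injective on the classes preserving the orientation of $c$. A class reversing that orientation acts nontrivially on $H_1(\Sigma_g)$, so $\pi_0(\mathcal D)\to H$ is injective. It is surjective by isotopy extension. Thus $B\mathcal D\simeq BH$, and the lemma follows.
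\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}(2)]
We use Harer's stability theorem in the form of \cite[Theorems~1.1 and~1.2]{Wahl}. Gluing on a pair of pants along both boundary circles induces a map $H_i(\Gamma_{g-1,2})\to H_i(\Gamma_{g,1})$. This map is surjective for $i\le(2g-1)/3$ and bijective for $i\le(2g-4)/3$. Gluing on a disk induces an isomorphism $H_i(\Gamma_{g,1})\to H_i(\Gamma_g)$ for $i\le2g/3$.

Hence $B\Gamma_{g-1,2}\to B\Gamma_g$ is an $r$-equivalence over $\ZZ$ for $r=\lfloor(2g-1)/3\rfloor$. By Lemma~\ref{lem:curve}, Propositions~\ref{prop:criterion} and~\ref{prop:quandle} apply with $Z=BO(2)$.
\end{proof}

The homology of $BO(2)$ has rank one in the degrees divisible by $4$ and rank zero otherwise, and all its torsion has order $2$. Consequently, in the range of Theorem~\ref{thm:stable}(2), the torsion of $H_n^\Q(D_g)$ is annihilated by $2$, and the ranks are the coefficients of
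\[
 \frac{(1+x)(1-x^4)}{1-x^4-x^5}.
\]
For $g\ge8$, the groups $H_n^\Q(D_g)$ with $n=2,3,4,5$ are
\[
 \ZZ/2,\qquad(\ZZ/2)^2,\qquad(\ZZ/2)^3,\qquad\ZZ\oplus(\ZZ/2)^6 .
\]

\section{Symplectic quandles over finite fields}

We finish with a family for which the homology of $\wX$ can be computed in every degree. Let $q$ be a power of a prime $p$, let $g\ge1$, and let $V=\FF_q^{2g}$ carry a nondegenerate alternating form $\omega$. Given $r_1,\ldots,r_m\in\FF_q^\times$, let $X$ be the union of $m$ copies of $V\setminus\{0\}$, with operation
\[
 (x,\lambda)\lhd(y,\mu)=\bigl(x+r_\mu\,\omega(x,y)\,y,\ \lambda\bigr).
\]
This includes the quandles of \cite[\S7]{NosakaType}. The squares generate $\FF_q$ additively, so the right translations generate all symplectic transvections. Hence $G=\Inn(X)=\Sp_{2g}(\FF_q)$, the orbits are the $m$ copies, and $\Type(X)=p$. Put $\Lambda=\ZZ[1/p]$.

\begin{proposition}
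\label{prop:symp}
For each component $\wX_\lambda$ of $\wX$,
\[
 \widetilde H_i(\wX_\lambda;\Lambda)\cong
 \begin{cases}
 \ZZ/(q^{2g}-1),&i\text{ is a positive multiple of }4g-2,\\
 0,&\text{otherwise}.
 \end{cases}
\]
\end{proposition}

\begin{proof}
In the fibration $\wX_\lambda\to BH_\lambda\to BG^+$, the base is simply connected, and the base and total space have finite reduced $\Lambda$-homology groups. So the groups $\widetilde H_i(\wX_\lambda;\Lambda)$ are finite. It suffices to determine their $\ell$-primary parts for each prime $\ell\ne p$.

The stabilizer $H_\lambda$ is a semidirect product of a normal $p$-subgroup with $\Sp_{2g-2}(\FF_q)$. By the comparison theorem for spectral sequences \cite{Zeeman}, $\wX_\lambda$ therefore has the same homology with coefficients in $\ZZ/\ell^k$ as
\[
 E=\hofib\bigl(B\Sp_{2g-2}(\FF_q)^\wedge_\ell\longrightarrow B\Sp_{2g}(\FF_q)^\wedge_\ell\bigr).
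\]
Friedlander's theorem \cite[Theorem~12.2]{Friedlander} identifies $B\Sp_{2j}(\FF_q)^\wedge_\ell$ with the homotopy equalizer of the identity and a Frobenius self-map $\psi^q$ of $B\Sp(j)^\wedge_\ell$. Here $\Sp(j)$ is the compact symplectic group, and $\psi^q$ acts on $H^{2i}(-;\ZZ_\ell)$ by $q^i$. The identification comes from a square of simplicial schemes, so it is compatible with the inclusion $\Sp_{2g-2}\subset\Sp_{2g}$.

The fiber of $B\Sp(g-1)\to B\Sp(g)$ is $S^{4g-1}$. Hence $E$ is the homotopy equalizer of the identity and a self-map $f$ of $S=(S^{4g-1})^\wedge_\ell$. The fundamental class of $S$ transgresses to the Euler class in degree $4g$, so $f$ has degree $q^{2g}$.

There is a fibration $\Omega S\to E\to S$, pulled back along $(\mathrm{id},f)$ from the fibration of free paths over $S\times S$. We have $H_*(\Omega S;\ZZ/\ell^k)=(\ZZ/\ell^k)[\iota]$ with $\iota$ of degree $4g-2$. Up to sign, the differential in the Wang sequence is
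\[
 y\longmapsto\iota\,y-y\,(\Omega f)_*(\iota)=(1-q^{2g})\,\iota\,y .
\]
Pass to the inverse limit over $k$. The kernels of these maps contribute nothing in the limit, and the cokernels give $\ZZ_\ell/(q^{2g}-1)$ in the degrees $j(4g-2)$ with $j\ge1$.
\end{proof}

Together with Theorem~\ref{thm:main}(1) and Proposition~\ref{prop:quandle}, this determines the rack and quandle homology of $X$ over $\Lambda$ in all degrees. We record the connected case and the first homotopy groups.

\begin{theorem}
\label{thm:symp}
\begin{enumerate}[label=(\arabic*)]
\item If $m=1$, then $H_n^\Q(X;\Lambda)\cong(\ZZ/(q^{2g}-1))^{b_n}$ for every $n\ge2$, where
\[
 \sum_{n\ge2}b_nx^n=\frac{x^{4g-1}(1+x)}{1-x^{4g-2}-x^{4g-1}-x^{4g}}.
\]
\item For every $m$ and for $2\le n\le4g-2$,
\[
 \pi_n(BX)\otimes\Lambda\cong\pi_{n+1}\bigl(B\Sp_{2g}(\FF_q)^+\bigr)\oplus\bigl(\pi_{n+1}(\textstyle\bigvee_mS^2)\otimes\Lambda\bigr).
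\]
\end{enumerate}
\end{theorem}

\begin{proof}
For~(1), substitute $w(x)=x^{4g-2}/(1-x^{4g-2})$ into~\eqref{eq:multiplicities}. For~(2), Proposition~\ref{prop:symp} shows that $\Sigma^2(\wX_+)\to\bigvee_mS^2$ is a $4g$-equivalence. Both spaces are simply connected, so this map induces an isomorphism on $\pi_i(-)\otimes\Lambda$ for $i\le4g-1$. Now apply Theorem~\ref{thm:main}(2).
\end{proof}

\begin{remark}
{\rm For $g=1$, symplectic quandles over fields of order greater than $27$ are treated in \cite{NosakaLoop}. For $g=1$, $q=2$ and $m=1$, the quandle $X$ is the dihedral quandle of order $3$. The series in~(1) then equals $x^3/(1-x-x^3)$, in agreement with the delayed Fibonacci formula \cite{Clauwens,NosakaPrime}. For $n=2$, part~(2) recovers \cite[Theorem~7.4]{NosakaType} away from $p$.}
\end{remark}

\end{document}
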